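\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,stmaryrd}
\usepackage[paper=a4paper,left=25mm,right=25mm,top=25mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\La}{\mathfrak{L}^{\alpha}_{\nu}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calX}{\mathscr{X}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\para}{\varolessthan}
\newcommand{\reso}{\varodot}
\newcommand{\Com}{\operatorname{Com}}
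\newcommand{\Lift}{\operatorname{Lift}}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\begin{center}
{\huge Fractional Kolmogorov equations with singular\\[2mm] data in the full subcritical regime\par}
\vspace{1cm}
\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
We solve the Kolmogorov backward equation of an $\alpha$-stable process, $\alpha\in(1,2]$, with a time-dependent drift of any Besov regularity $\beta>1-\alpha$. This is the whole subcritical range; the previous bound for general drifts was $\beta>(2-2\alpha)/3$. The terminal condition and the right-hand side may be singular and paracontrolled. The drift is enhanced by finitely many iterated integrals. Every drift admits an enhancement, and a large class of Gaussian drifts admits a canonical one. In particular, the periodic Brox diffusion with L\'evy noise exists for all $\alpha>3/2$. Examples show that the range of $\beta$, the number of iterated integrals and the regularity threshold for the terminal condition are optimal.
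\vspace{0.5cm}
\hrule
\vspace{1cm}

\section{Introduction}

Let $L$ be a non-degenerate symmetric $\alpha$-stable process in $\R^d$ with $\alpha\in(1,2]$ and generator $-\La$. The SDE $dX_t=V(t,X_t)dt+dL_t$ has the Kolmogorov backward equation
\begin{equation}\label{eq:K}
(\partial_t-\La+V\cdot\nabla)u=f,\qquad u(T,\cdot)=u^T .
\end{equation}
We study it for drifts $V\in C_T\calC^\beta=C([0,T],B^\beta_{\infty,\infty})$ with $\beta<0$. Zooming in to the length scale $\ell$ multiplies the size of such a drift by $\ell^{\alpha+\beta-1}$. The drift is therefore a small perturbation on small scales when $\beta>1-\alpha$. This is the \emph{subcritical regime}.

Only part of this regime has been treated. For $\beta>(1-\alpha)/2$, the Young regime, the product $V\cdot\nabla u$ is classically defined, see \cite{FIR,ABM,CM}. Delarue and Diel \cite{DD} and Cannizzaro and Chouk \cite{CC} reached $\beta>-2/3$ for $\alpha=2$ by postulating one additional product of $V$ with itself. Kremp and Perkowski reached $\beta>(2-2\alpha)/3$ for all $\alpha\in(1,2]$ in \cite{KP22}, using paracontrolled distributions \cite{GIP}. In \cite[Theorem 4.7]{KP25} they allowed singular paracontrolled data
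\begin{equation}\label{eq:data}
u^T=u^{T,\sharp}+u^{T,\prime}\para V_T,\qquad f=f^\sharp+f'\para V
\end{equation}
in the same range. That theorem is the closest earlier result and our starting point.

To our knowledge, lower regularities have been reached only for drifts with special structure. Examples are time-independent drifts with $d=1$, $\alpha=2$ \cite{FRW}, and divergence-free drifts with $\alpha=2$ \cite{GP,HZ,CHZ}. Regularity structures \cite{Hai}, flow equations \cite{Duch} and general paracontrolled expansions \cite{BM} handle many other singular equations far beyond second order, including some with the fractional Laplacian \cite{Duch,EW}. We know of no application of them to \eqref{eq:K} in the full range. For a general spectral measure $\nu$, the symbol of $\La$ also lacks the smoothness usually assumed there.

Our main result, Theorem~\ref{thm:main}, gives existence, uniqueness and locally Lipschitz dependence for \eqref{eq:K} with data \eqref{eq:data}, for all $\beta\in(1-\alpha,0)$ and all non-degenerate $\nu$. With $\kappa=\alpha+\beta-1$, the enhancement consists of the bounded functions
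\begin{equation}\label{eq:iterated}
\V^n_{s,t}=\int_{s<r_1<\dots<r_{n-1}<t}P_{r_1-s}V_{r_1}\cdot\nabla P_{r_2-r_1}\cdots V_{r_{n-1}}\cdot\nabla P_{t-r_{n-1}}V_t\,dr,\qquad n\le\frac{\alpha-1}{\kappa},
\end{equation}
where $P_\tau=e^{-\tau\La}$. These are the first terms in the expansion of $\E_{s,x}[V(t,X_t)]$ in powers of $V$. The remainder $u^{T,\sharp}$ may have any regularity above $-\kappa$, and $f^\sharp,f'$ need no H\"older regularity in time. In the range of \cite{KP25}, our assumptions are weaker and the solutions agree (Remark~\ref{rem:compare}). For integrability $p=\infty$ our constants are polynomial in the size of the drift, whereas those of \cite[Remark 4.13]{KP25} are super-exponential.

The enhancement assumption excludes no drift: after subtracting suitable counterterms, every subcritical drift can be enhanced (Theorem~\ref{thm:every}). For a class of periodic Gaussian drifts no counterterms are needed, and for $d\ge2$ this class covers the whole subcritical regime (Theorem~\ref{thm:gauss}). For $d=1$ it contains white noise if $\alpha>3/2$. This extends the Brox diffusion with L\'evy noise of \cite[Theorem 5.2]{KP22} from $\alpha>7/4$ to the range expected in that paper. Finally, Proposition~\ref{prop:sharp} shows for $d\ge2$ that no finite number of the $\V^n$ suffices when $\beta\le1-\alpha$, and that the number we use is minimal outside a discrete set of $\beta$. It also shows that the threshold $-\kappa$ cannot be lowered. We do not treat infinite enhancements at $\beta=1-\alpha$, or non-periodic random drifts.

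The proof does not use a higher order paracontrolled ansatz. We treat the terms of the Duhamel series as an operator-valued rough path and prove an analogue of Lyons' extension theorem \cite{Lyo}. The only analytic input is that the derivatives of the stable density have a finite first moment. Several ideas are borrowed. The commutator expansion in Lemma~\ref{lem:expansion} is in the spirit of the reconstruction theorem \cite{Hai} in its semigroup form \cite{OW}. The notion of solution follows Davie \cite{Dav}. Theorem~\ref{thm:every} is an analogue of the Lyons--Victoir theorem \cite{LV}. The inductive use of the spectral gap inequality comes from \cite{LOTT,HS}. Polynomial bounds via the maximum principle appear for $\alpha=2$ in \cite{ZZZ}.

Section~\ref{sec:prelim} introduces the iterated integrals. Section~\ref{sec:schauder} proves commutator and Schauder estimates for smooth drifts, uniformly in the size of the enhancement. Section~\ref{sec:solve} solves the equation and the martingale problem. Section~\ref{sec:enh} constructs enhancements and proves optimality.

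\section{Preliminaries}\label{sec:prelim}

Fix $T>0$, $\alpha\in(1,2]$, $\beta\in(1-\alpha,0)$ and $p\in[1,\infty]$, and put
\[
\kappa=\alpha+\beta-1,\qquad \beta_n=n\kappa+1-\alpha,\qquad N=\Big\lfloor\frac{\alpha-1}{\kappa}\Big\rfloor,\qquad \ell_{s,t}=(t-s)^{1/\alpha}.
\]
Then $0<\kappa<1$ and $-1<\beta=\beta_1<\beta_2<\dots$, and $\beta_n\le0$ exactly when $n\le N$. Constants denoted by $C$ or implicit in $\lesssim$ may depend on $T,d,\alpha,\nu$ and the exponents, but not on the drift or on $n$. We often use that $\int_s^t\ell_{s,r}^{a}\ell_{r,t}^{b}\,dr=C\ell_{s,t}^{a+b+\alpha}$ for $a,b>-\alpha$.

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks of \cite[Chapter 2]{BCD} and $S_i=\sum_{j<i}\Delta_j$. We write $\calC^\theta_p=B^\theta_{p,\infty}$, $\calC^\theta=\calC^\theta_\infty$ and $\norm{\cdot}_p=\norm{\cdot}_{L^p}$. We set $E^\theta_p=\calC^\theta_p$ for $\theta<1$ and $E^1_p=W^{1,p}$. The paraproduct is $g\para v=\sum_{i\le j-2}\Delta_ig\,\Delta_jv$, and each summand has spectrum in an annulus of size $2^j$. The resonant product is $g\reso v=\sum_{\abs{i-j}\le1}\Delta_ig\,\Delta_jv$. For $\theta<0$ and $1/p=1/p_1+1/p_2$,
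\begin{equation}\label{eq:para}
\norm{g\para v}_{\calC^\theta_p}+\norm{v\para g}_{\calC^\theta_p}\lesssim\norm{g}_{p_1}\norm{v}_{\calC^\theta_{p_2}} .
\end{equation}
For periodic drifts, everything below also holds with the norms taken on $\T^d$.

For $\alpha<2$, the operator $\La$ is the Fourier multiplier with symbol $\psi(z)=\int\abs{\langle z,\xi\rangle}^\alpha\nu(d\xi)$. Here $\nu$ is a finite symmetric measure on the unit sphere whose support spans $\R^d$. For $\alpha=2$ we take $\La=-\frac12\Delta$, with symbol $\psi(z)=2\pi^2\abs z^2$. Let $P_\tau\phi=\rho_\tau*\phi$ be the semigroup. The two lemmas of this section are proved in Appendix~\ref{app}.

\begin{lemma}[Semigroup estimates]\label{lem:P}
Let $\tau\in(0,T]$, $h=\tau^{1/\alpha}$ and $k\in\mathbb N_0$.
\begin{enumerate}
\item[(i)] $\int(1+\abs x/h)\abs{\nabla^k\rho_\tau(x)}\,dx\lesssim_k h^{-k}$.
\item[(ii)] If $\phi$ has spectrum in an annulus of size $2^j$, then $\norm{P_\tau\phi}_p\lesssim_k(2^jh)^{-k}\norm\phi_p$.
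\item[(iii)] For $\theta\le1$,
\[
h\norm{P_\tau\phi}_{W^{1,p}}+h^{1+\kappa}\norm{P_\tau\phi}_{\calC^{1+\kappa}_p}+h^2\norm{P_\tau\phi}_{W^{2,p}}\lesssim h^\theta\norm\phi_{E^\theta_p}.
\]
If $\theta<0$, the same bound holds for $\norm{P_\tau\phi}_p$.
\item[(iv)] There is $c\in(0,T]$ with the following property. For $i\ge0$ and $\tau_i=c2^{-i\alpha}$, the operator $P_{\tau_i}$ is invertible on the bounded functions with spectrum in the support of the symbol of $S_i$, and its inverse has norm at most $2$.
\end{enumerate}
\end{lemma}

A \emph{graded drift} is a tuple $v=(v^1,\dots,v^N)$ of elements of $C_TC_b^\infty(\R^d,\R^d)$. We put $v^n=0$ for $n>N$ and $\bar v=\sum_nv^n$. The entry $v^1$ should be thought of as a mollification of $V$, and the others as counterterms. A smooth drift $V$ is identified with $(V,0,\dots,0)$. Define $U^0_{s,t}=P_{t-s}$ and, for $n\ge1$,
\begin{equation}\label{eq:U}
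U^n_{s,t}\phi=\int_s^tQ^n_{s,r}\nabla P_{t-r}\phi\,dr,\qquad
Q^n_{s,t}g=\sum_{m=1}^nU^{n-m}_{s,t}(v^m_t\cdot g),\qquad
\V^n_{s,t}=\sum_{m=1}^nU^{n-m}_{s,t}v^m_t .
\end{equation}
For $v=(V,0,\dots,0)$ this gives \eqref{eq:iterated}.

The following facts are classical, because $v$ is smooth and $\tau^{-1/\alpha}$ is integrable. The operators $U^n_{s,t}$ preserve $\bigcap_kW^{k,p}$ and are strongly continuous in $(s,t)$ on that space. For $s<t$ they map $\calC^\theta_p$, $\theta>1-\alpha$, into it. The series $\sum_nz^nU^n_{s,t}$ converges for every $z$ to the propagator of \eqref{eq:K} with drift $\sum_nz^nv^n$. In particular, with $U_{s,t}=\sum_nU^n_{s,t}$, the mild solution for the drift $\bar v$ is
\begin{equation}\label{eq:duhamel}
u_t=U_{t,T}u^T-\int_t^TU_{t,r}f_r\,dr .
\end{equation}
Comparing powers of $z$ in the flow property gives Chen's relations
\begin{equation}\label{eq:chen}
U^n_{s,t}=\sum_{m=0}^nU^{n-m}_{s,r}U^m_{r,t},\qquad \V^n_{s,t}=\sum_{m=1}^nU^{n-m}_{s,r}\V^m_{r,t},\qquad s\le r\le t .
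\end{equation}
We measure the first $n\le N$ levels by
\[
K_n(v)=\max\Big(\norm{v^1}_{C_T\calC^\beta},\norm{\V^2}_{(2)}^{1/2},\dots,\norm{\V^n}_{(n)}^{1/n}\Big),\qquad
\norm{\V^n}_{(n)}=\sup_{s<t}\ell_{s,t}^{-\beta_n}\norm{\V^n_{s,t}}_\infty .
\]
We also allow the $d$ components of each $v^n$ to be $2\times2$ matrices. Then $\phi$ is $\R^2$-valued, $v\cdot g=\sum_iv_ig_i$, and operators act on matrices column by column. This will turn a priori bounds into Lipschitz bounds.

For a linear operator $A$ between spaces of (vector-valued) $C_b^\infty$ functions and $\ell>0$, let $[A]_\ell$ be the infimum of $\int(1+\abs y/\ell)\,\mu(dy)$ over all positive measures $\mu$ with
\begin{equation}\label{eq:dom}
\abs{A\phi(x)}\le\int\abs{\phi(x+y)}\,\mu(dy)\qquad\text{for all }\phi\text{ and }x .
\end{equation}

\begin{lemma}\label{lem:dom}
The seminorm $[A]_\ell$ is non-increasing in $\ell$, submultiplicative, and satisfies $\norm{A\phi}_p\le[A]_\ell\norm\phi_p$. It is lower semicontinuous under pointwise convergence $A_k\phi(x)\to A\phi(x)$. Hence the triangle inequality extends to series and improper Riemann integrals.
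\end{lemma}

\section{Commutator and Schauder estimates for iterated integrals}\label{sec:schauder}

In this section $v$ is a graded drift, possibly matrix-valued, and $K>0$ satisfies $K_N(v)\le K$. We first express all terms of the Duhamel series through the first $N$ levels. Put
\[
\Com(A,W,g)=A(W\cdot g)-(AW)\cdot g,\qquad
B^n_{s,r,t}=\sum_{m=1}^{n-1}U^{n-m}_{s,r}\V^m_{r,t}=\V^n_{s,t}-P_{r-s}\V^n_{r,t}.
\]

\begin{lemma}[Commutator expansion]\label{lem:expansion}
Let $s<r$, $r_k=r-2^{-k}(r-s)$, $n\ge1$ and $g\in C_b^\infty$. Then
\begin{align}
Q^n_{s,r}g&=\V^n_{s,r}\cdot g+\sum_{k\ge0}\ \sum_{\substack{i+j+m=n\\ m\ge1}}U^i_{s,r_k}\Com\big(U^j_{r_k,r_{k+1}},\V^m_{r_{k+1},r},g\big),\label{eq:Qexp}\\
\V^n_{s,r}&=P_{r-s}v^n_r+\sum_{k\ge0}P_{r_k-s}B^n_{r_k,r_{k+1},r}.\label{eq:Vexp}
\end{align}
\end{lemma}

\begin{proof}
Let $F_k=\sum_{m=1}^nU^{n-m}_{s,r_k}(\V^m_{r_k,r}\cdot g)$. Then $F_0=\V^n_{s,r}\cdot g$, and $F_k\to Q^n_{s,r}g$ because $\V^m_{r,r}=v^m_r$. Apply \eqref{eq:chen} to $U^{n-m}_{s,r_{k+1}}$ in $F_{k+1}$ and to $\V^m_{r_k,r}$ in $F_k$. This shows that $F_{k+1}-F_k$ is the $k$-th term of \eqref{eq:Qexp}. Telescoping $P_{r_k-s}\V^n_{r_k,r}$ gives \eqref{eq:Vexp}.
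\end{proof}

\begin{proposition}[Extension to all levels]\label{prop:ext}
For $n\ge1$, $s<t$, $\ell=\ell_{s,t}$ and $h>0$,
\begin{gather}
[U^n_{s,t}]_\ell\le(CK\ell^\kappa)^n,\qquad\norm{\V^n_{s,t}}_\infty\le(CK)^n\ell^{\beta_n},\label{eq:ext}\\
\norm{Q^n_{s,t}g}_p\le(CK)^n\ell^{(n-1)\kappa}(\ell^\beta+h^\beta)\big(\norm g_p+h\norm{\nabla g}_p\big).\label{eq:Q}
\end{gather}
For $n\le N$ it is enough that $K_n(v)\le K$.
\end{proposition}

\begin{proof}
Replacing $v^n$ by $K^{-n}v^n$, we may assume $K=1$. Let
\[
a_n=\sup_{s<t}\ell_{s,t}^{-n\kappa}[U^n_{s,t}]_{\ell_{s,t}},\qquad w_n=\sup_{s<t}\ell_{s,t}^{-\beta_n}\norm{\V^n_{s,t}}_\infty .
\]
By Lemma~\ref{lem:P} and the assumption, $1\le a_0\le C$, and $w_n\le C_0$ for $n\le N$ with a constant $C_0$. In the notation of Lemma~\ref{lem:expansion}, put $\lambda_k=\ell_{r_k,r_{k+1}}=\ell_{r_{k+1},r}=2^{-(k+1)/\alpha}\ell_{s,r}$. Since $-1<\beta<0$,
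\begin{equation}\label{eq:sum}
\sum_{k\ge0}\lambda_k^\beta\min(1,\lambda_k/h)\lesssim h^\beta\qquad\text{for all }h>0.
\end{equation}
If $\mu$ satisfies \eqref{eq:dom} for $A$, then
\begin{equation}\label{eq:com}
\abs{\Com(A,W,g)(x)}=\abs[\big]{A\big(W\cdot(g-g(x))\big)(x)}\lesssim\norm W_\infty\int\abs{g(x+y)-g(x)}\,\mu(dy).
\end{equation}

\emph{Step 1: a bound for $a_n$.} Let $s<r<t$, $\ell=\ell_{s,t}$, $h=\ell_{r,t}\le\ell$ and $g=\nabla P_{t-r}\phi$. Lemma~\ref{lem:P}(i), used with $k=2$ if $\abs y\le h$ and with $k=1$ otherwise, gives
\[
\int\Big(1+\frac{\abs z}\ell\Big)\abs{\nabla\rho_{t-r}(y-z)-\nabla\rho_{t-r}(-z)}\,dz\lesssim h^{-1}\Big(\min\Big(1,\frac{\abs y}h\Big)+\frac{\abs y}\ell\Big).
\]
We integrate this against a measure $\mu$ for $A=U^j_{r_k,r_{k+1}}$, and use $\lambda_k/\ell\le\min(1,\lambda_k/h)$. By \eqref{eq:com},
\[
\big[\phi\mapsto\Com(U^j_{r_k,r_{k+1}},\V^m_{r_{k+1},r},\nabla P_{t-r}\phi)\big]_\ell\lesssim a_jw_m\,\ell^{(j+m-1)\kappa}\,h^{-1}\lambda_k^\beta\min(1,\lambda_k/h).
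\]
Also $[U^i_{s,r_k}]_\ell\le a_i\ell^{i\kappa}$. Hence \eqref{eq:Qexp} and \eqref{eq:sum} yield
\[
[Q^n_{s,r}\nabla P_{t-r}]_\ell\lesssim\ell^{(n-1)\kappa}\big(\ell_{s,r}^\beta\ell_{r,t}^{-1}+\ell_{r,t}^{\beta-1}\big)\sum_{i+j+m=n,\ m\ge1}a_ia_jw_m .
\]
The bracket is integrable in $r$ precisely because $\beta-1>-\alpha$, and its integral is $C\ell^\kappa$. Therefore
\begin{equation}\label{eq:reca}
a_n\le C\sum_{i+j+m=n,\ m\ge1}a_ia_jw_m .
\end{equation}

\emph{Step 2: a bound for $w_n$.} For $n>N$ we have $v^n=0$ and $\beta_n\ge\beta_{N+1}>0$. So \eqref{eq:Vexp} gives
\begin{equation}\label{eq:recw}
w_n\le\sum_{k\ge0}2^{-(k+1)\beta_n/\alpha}\sum_{m=1}^{n-1}a_{n-m}w_m\le C\sum_{m=1}^{n-1}a_{n-m}w_m .
\end{equation}

\emph{Step 3: closing the recursion.} For $\epsilon\in(0,1)$ let $A_n=\sum_{i=1}^na_i\epsilon^i$ and $\Omega_n=\sum_{m=1}^nw_m\epsilon^m$. By \eqref{eq:reca} and \eqref{eq:recw}, with some $C\ge1$,
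\[
\Omega_n\le NC_0\epsilon+CA_{n-1}\Omega_{n-1},\qquad A_n\le C(a_0+A_{n-1})^2\Omega_n .
\]
Choose $\epsilon$ with $2NC_0C(a_0+1)^2\epsilon\le1/(2C)$. By induction, $\Omega_n\le2NC_0\epsilon$ and $A_n\le1/(2C)$ for all $n$. Thus $a_n,w_n\le\epsilon^{-n}$, which is \eqref{eq:ext}.

\emph{Step 4: proof of \eqref{eq:Q}.} By \eqref{eq:com} and Minkowski's inequality,
\[
\norm{\Com(U^j_{r_k,r_{k+1}},\V^m_{r_{k+1},r},g)}_p\lesssim a_jw_m\lambda_k^{(j+m-1)\kappa+\beta}\min(1,\lambda_k/h)\big(\norm g_p+h\norm{\nabla g}_p\big).
\]
Insert this in \eqref{eq:Qexp} with $r=t$ and use \eqref{eq:sum}. Finally, for $n\le N$ only $w_1,\dots,w_n$ enter \eqref{eq:reca} and Step 4, which proves the last assertion.
\end{proof}

The next lemma converts smallness of time increments into regularity in space.

\begin{lemma}\label{lem:reg}
Let $s<t$ and $s_k=s+2^{-k}(t-s)$. Let $u_s$ and $u_{s_k}$ be distributions with $u_{s_k}\to u_s$ in $L^p$. Suppose that $e_k=u_{s_{k+1}}-P_{s_k-s_{k+1}}u_{s_k}$ satisfies $\norm{e_k}_p\le A\,\ell_{s_{k+1},s_k}^{1+\kappa}$ for all $k\ge0$. Then
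\[
\ell_{s,t}^{-\kappa}\norm{u_s-P_{t-s}u_t}_{W^{1,p}}+\norm{u_s-P_{t-s}u_t}_{\calC^{1+\kappa}_p}\lesssim A .
\]
\end{lemma}

\begin{proof}
We have $u_s-P_{t-s}u_t=\sum_kP_{s_{k+1}-s}e_k$. Put $\lambda_k=\ell_{s,s_{k+1}}=\ell_{s_{k+1},s_k}$. By Lemma~\ref{lem:P}, the $W^{1,p}$ norm of the sum is $\lesssim A\sum_k\lambda_k^\kappa\lesssim A\ell_{s,t}^\kappa$. For $j\ge0$, its $j$-th block has $L^p$ norm $\lesssim A\sum_k\min(1,(2^j\lambda_k)^{-2})\lambda_k^{1+\kappa}\lesssim A2^{-j(1+\kappa)}$.
\end{proof}

We now turn to paracontrolled data. From here on let
\begin{equation}\label{eq:exponents}
-\kappa<\theta\le1,\qquad\sigma>\max(0,-\beta-\kappa),\qquad\calD^{\theta,\sigma}_p=E^\theta_p\times(\calC^\sigma_p)^d .
\end{equation}
A pair $\phi=(\phi^\sharp,\phi')\in\calD_p^{\theta,\sigma}$ stands, at time $t$, for $\phi^\sharp+\phi'\para v^1_t+(\bar v_t-v^1_t)\cdot\phi'$. The last term vanishes if there are no counterterms. A single distribution $\phi$ is identified with $(\phi,0)$. We put
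\[
U^n_{s,t}\phi=U^n_{s,t}(\phi^\sharp+\phi'\para v^1_t)+\sum_{m=2}^{n+1}U^{n+1-m}_{s,t}(v^m_t\cdot\phi'),\qquad
\Theta_\phi(\ell)=\ell^\theta\norm{\phi^\sharp}_{E^\theta_p}+K\ell^\beta\norm{\phi'}_{\calC^\sigma_p}.
\]
The first relation in \eqref{eq:chen} remains valid on pairs. With $g_i=\Delta_i\phi'$ we have $\phi'\para v^1_t=\sum_i(v^1_t-S_{i+2}v^1_t)\cdot g_i$, and hence
\begin{equation}\label{eq:R}
U^n_{s,t}(0,\phi')=\sum_{i\ge-1}R^{n,i}_{s,t},\qquad R^{n,i}_{s,t}=Q^{n+1}_{s,t}g_i-U^n_{s,t}(S_{i+2}v^1_t\cdot g_i).
\end{equation}

\begin{proposition}[Schauder estimates]\label{prop:schauder}
For $\phi\in\calD^{\theta,\sigma}_p$, $n\ge1$, $s<t$ and $\ell=\ell_{s,t}$,
\[
\norm{U^n_{s,t}\phi}_p+\ell\norm{U^n_{s,t}\phi}_{W^{1,p}}+\ell^{1+\kappa}\norm{U^n_{s,t}\phi}_{\calC^{1+\kappa}_p}\le(CK\ell^\kappa)^n\,\Theta_\phi(\ell).
\]
For $n=0$ the last two terms are $\lesssim\Theta_\phi(\ell)$, and so is the first if $\theta<0$. If $\phi'=0$ and $n\le N$, it is enough that $K_n(v)\le K$.
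\end{proposition}

\begin{proof}
The case $n=0$ follows from Lemma~\ref{lem:P}(iii) and \eqref{eq:para}. Let $n\ge1$.

\emph{Step 1: the $L^p$ bound for $\phi'=0$.} Apply \eqref{eq:Q} with $g=\nabla P_{t-r}\phi^\sharp$ and $h=\ell_{r,t}$. By Lemma~\ref{lem:P}(iii),
\[
\norm{U^n_{s,t}\phi^\sharp}_p\le(CK)^n\ell^{(n-1)\kappa}\norm{\phi^\sharp}_{E^\theta_p}\int_s^t(\ell_{s,r}^\beta+\ell_{r,t}^\beta)\,\ell_{r,t}^{\theta-1}\,dr .
\]
Since $\theta>-\kappa$, the integral converges and equals $C\ell^{\kappa+\theta}$.

\emph{Step 2: the $L^p$ bound for $\phi^\sharp=0$.} Let $\norm{\phi'}_{\calC^\sigma_p}=1$. We use \eqref{eq:Q} with $h=2^{-i}$, together with \eqref{eq:ext} and $\norm{S_{i+2}v^1_t}_\infty\lesssim K2^{-i\beta}$. This gives, for all $m\ge0$ and $r<t$,
\begin{equation}\label{eq:Rbound}
\norm{R^{m,i}_{r,t}}_p\le(CK)^{m+1}\ell_{r,t}^{m\kappa}\,(\ell_{r,t}^\beta+2^{-i\beta})\,2^{-i\sigma}.
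\end{equation}
As $\sigma>0$, the indices with $2^{-i\alpha}>(t-s)/2$ contribute at most $(CK)^{n+1}\ell^{n\kappa+\beta}$ to \eqref{eq:R}.

For each other $i$, let $r=t-2^{-i\alpha}\ge(s+t)/2$ and write $R^{n,i}_{s,t}=\sum_{m=0}^nU^{n-m}_{s,r}R^{m,i}_{r,t}$. For $m\ge1$, \eqref{eq:ext} and \eqref{eq:Rbound} give
\[
\norm{U^{n-m}_{s,r}R^{m,i}_{r,t}}_p\le(CK)^{n+1}\ell^{(n-1)\kappa}\,2^{-i(\sigma+\beta+\kappa)}.
\]
For $m=0$ we have $R^{0,i}_{r,t}=\sum_{j\ge i+2}P_{t-r}(\Delta_jv^1_t\cdot g_i)$. The $j$-th term has spectrum in an annulus of size $2^j$. By Lemma~\ref{lem:P}(ii), its $L^p$ norm is $\lesssim K2^{i-j}2^{-j\beta-i\sigma}$. By \eqref{eq:exponents} we can choose $\theta'$ with $-\kappa<\theta'<\min(0,\sigma+\beta)$. Then $\norm{R^{0,i}_{r,t}}_{\calC^{\theta'}_p}\lesssim K2^{-i(\sigma+\beta-\theta')}$, and Step 1 gives
\[
\norm{U^n_{s,r}R^{0,i}_{r,t}}_p\le(CK)^{n+1}\ell^{n\kappa+\theta'}2^{-i(\sigma+\beta-\theta')}.
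\]
Both bounds are summable over these $i$, and the total is at most $(CK)^{n+1}\ell^{n\kappa+\beta+\sigma}$. This proves the $L^p$ bound. Call its constant $C_1$, and enlarge it so that it also covers $\theta=1$.

\emph{Step 3: regularity.} Let $b_n\ge1$ be the smallest constant with $\ell\norm{U^n_{s,t}\phi}_{W^{1,p}}\le b_n(K\ell^\kappa)^n\Theta_\phi(\ell)$ for all $s<t$. Put $u^n_r=U^n_{r,t}\phi$ for $r<t$, and $u^n_t=0$ for $n\ge1$. For $s\le r<r'\le(s+t)/2$, Chen's relation and Step 1 with $\theta=1$ give
\[
\norm{u^n_r-P_{r'-r}u^n_{r'}}_p\le\sum_{m=1}^n\norm{U^m_{r,r'}u^{n-m}_{r'}}_p\le\sum_{m=1}^n(C_1K\ell_{r,r'}^\kappa)^m\ell_{r,r'}\norm{u^{n-m}_{r'}}_{W^{1,p}}.
\]
This controls the increments $e_k$, $k\ge1$, of Lemma~\ref{lem:reg}. The increment $e_0=u^n_{(s+t)/2}$ is controlled by Steps 1 and 2. So that lemma applies with
\[
A=C(K\ell^\kappa)^n\ell^{-1-\kappa}\,\Theta_\phi(\ell)\sum_{m=1}^nC_1^mb_{n-m}.
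\]
It gives $b_n\le C\sum_{m=1}^nC_1^mb_{n-m}$, hence $b_n\le b_0(C_1(1+C))^n$. It also gives the bound in $\calC^{1+\kappa}_p$. Steps 1 and 3 use Proposition~\ref{prop:ext} only up to level $n$, which proves the last assertion.
\end{proof}

\section{Solving the Kolmogorov backward equation}\label{sec:solve}

\begin{definition}[Enhanced drift]\label{def:X}
For a graded drift $v$ with real components, let $\Lift(v)=(v^1,\V^2,\dots,\V^N)$. The space $\calX^\beta$ of enhanced drifts is the closure of the set of these lifts in the norm
\[
\norm{(V,\V^2,\dots,\V^N)}_{\calX}=\norm V_{C_T\calC^\beta}+\sum_{n=2}^N\norm{\V^n}_{(n)}.
\]
We call $\calV=(V,\V^2,\dots,\V^N)\in\calX^\beta$ an enhancement of $V$, and define $K_N(\calV)$ by the same formula as $K_N(v)$.
\end{definition}

In the Young regime $N=1$, so no additional information is required. To compare two drifts we use the standard block matrix form of a difference quotient,
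\begin{equation}\label{eq:D}
\mathsf D_\delta(a,\tilde a)=\begin{pmatrix}a&(a-\tilde a)/\delta\\0&\tilde a\end{pmatrix}
=J\begin{pmatrix}a&0\\0&\tilde a\end{pmatrix}J^{-1},\qquad J=\begin{pmatrix}1&-1/\delta\\0&1\end{pmatrix}.
\end{equation}
Since $J$ is constant, the matrix drift $\mathsf D_\delta(v,\tilde v)$ has the iterated integrals $\mathsf D_\delta(U^n,\tilde U^n)$ and $\mathsf D_\delta(\V^n,\tilde\V^n)$. Suppose that
\begin{equation}\label{eq:delta}
\max(1,K_N(v),K_N(\tilde v))\le K,\qquad\delta>\norm{\Lift(v)-\Lift(\tilde v)}_\calX .
\end{equation}
Then $K_N(\mathsf D_\delta(v,\tilde v))\lesssim K$. Apply Section~\ref{sec:schauder} to this drift and to data whose first coordinate vanishes. We find that \emph{each estimate of Propositions~\ref{prop:ext} and~\ref{prop:schauder} also holds for the difference of the corresponding objects for $v$ and $\tilde v$, with an extra factor $\delta$.}

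Consequently $U^n_{s,t}\phi$ extends by continuity to all $\calV\in\calX^\beta$, with the same estimates and Chen's relations. These operators can be computed recursively from $\calV$ alone. One uses \eqref{eq:Vexp} for $n>N$, then \eqref{eq:Qexp}, the first formula in \eqref{eq:U}, and \eqref{eq:R}. All series and integrals in these formulas converge uniformly on bounded sets of lifts.

As for rough differential equations \cite{Dav}, we define solutions by a local expansion. Let $M=\lfloor\alpha/\kappa\rfloor$ and $\hat U_{s,t}=\sum_{n=0}^MU^n_{s,t}$. For a Banach space $Y$ and $\gamma\in[0,1)$, let $\mathscr M^\gamma_TY$ be the space of continuous $f:[0,T)\to Y$ with $\norm f=\sup_t(T-t)^\gamma\norm{f_t}_Y<\infty$.

\begin{definition}[Solution]\label{def:sol}
A function $u\in C([0,T),L^p)$ solves \eqref{eq:K} with drift $\calV$ and data $u^T=(u^{T,\sharp},u^{T,\prime})$, $f=(f^\sharp,f')$ if
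\begin{align*}
\norm[\Big]{u_s-\hat U_{s,t}u_t+\int_s^t\hat U_{s,r}f_r\,dr}_p&=o(t-s)&&\text{uniformly for $s<t$ in compact subsets of }[0,T),\\
\norm[\Big]{u_s-\hat U_{s,T}u^T+\int_s^T\hat U_{s,r}f_r\,dr}_p&\to0&&\text{as }s\uparrow T .
\end{align*}
\end{definition}

We set $u_T=u^{T,\sharp}+u^{T,\prime}\para V_T$ and measure solutions at time $t<T$ by
\[
\mathcal N_t(u)=\norm{u_t-P_{T-t}u_T}_{\calC^{\alpha+\beta}_p}+\sup_{s<t}\frac{\norm{u_s-P_{t-s}u_t}_p}{(t-s)^{(\alpha+\beta)/\alpha}} .
\]

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$, $\beta\in(1-\alpha,0)$, $p\in[1,\infty]$ and $\calV\in\calX^\beta$, and let $K\ge\max(1,K_N(\calV))$. Let $\theta,\sigma$ satisfy \eqref{eq:exponents}, let $\vartheta\in(-\kappa,0)$ with $\vartheta\ge\beta$, and let $\gamma\in[0,1)$. For $u^T\in\calD^{\theta,\sigma}_p$ and $f\in\mathscr M^\gamma_T\calD^{\vartheta,\sigma}_p$ put
\[
H_t=(T-t)^{\frac{\theta-1}\alpha}\norm{u^{T,\sharp}}_{E^\theta_p}+(T-t)^{\frac{\beta-1}\alpha}\norm{u^{T,\prime}}_{\calC^\sigma_p}+(T-t)^{-\gamma}\norm f .
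\]
Then the following hold with $\Lambda=\exp(CK^{\alpha/\kappa})$, and with $\Lambda=CK^C$ if $p=\infty$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:K} has exactly one solution $u$. It is linear in $(u^T,f)$. If $\calV=\Lift(v)$, it is the classical mild solution for the drift $\bar v$.
\item[(ii)] $\mathcal N_t(u)\le\Lambda H_t$ for all $t<T$.
\item[(iii)] If $\tilde u$ is the solution for the same data and for $\tilde\calV\in\calX^\beta$ with $K_N(\tilde\calV)\le K$, then
\[
\mathcal N_t(u-\tilde u)\le\Lambda H_t\,\norm{\calV-\tilde\calV}_\calX\qquad\text{for all }t<T .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Admissible terminal conditions include $\delta_0\in\calC^0_1$ and, for $p=\infty$, the components of $V_T$. If $u^{T,\prime}=0$, $u^{T,\sharp}\in\calC^{\alpha+\beta}_p$ and $\gamma=0$, we may take $\theta=1$. Then $u$ is bounded in $\calC^{\alpha+\beta}_p$ up to time $T$. As in \cite{KP25}, the data are pairs, and the solution may depend on the decomposition \eqref{eq:data}.
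\end{remark}

\begin{remark}[Comparison with \cite{KP25}]\label{rem:compare}
Let $\frac{2-2\alpha}3<\beta<\frac{1-\alpha}2$, so that $N=2$. In \cite[Definition 4.2]{KP25} one assumes $V\in C_T\calC^{\beta+(1-\gamma')\alpha}$ and $\norm{V_r\reso\nabla P_{t-r}V_t}_{\calC^{\beta_2}}\lesssim(t-r)^{-\gamma'}$ for some $\gamma'\in[\frac{2\alpha+2\beta-1}\alpha,1)$. (For $\beta=\frac{1-\alpha}2$ this interval is empty.) By \eqref{eq:para}, the two paraproducts in $V_r\cdot\nabla P_{t-r}V_t$ have $\calC^\beta$ norm $\lesssim\ell_{r,t}^{\beta-1}$. Hence
\[
\norm{\V^2_{s,t}}_\infty\lesssim\int_s^t\big(\ell_{s,r}^{\beta_2}(t-r)^{-\gamma'}+\ell_{s,r}^\beta\ell_{r,t}^{\beta-1}\big)dr\lesssim\ell_{s,t}^{\beta_2},
\]
and likewise for differences. So the enhanced drifts of \cite{KP25} map continuously into $\calX^\beta$.

The data of \cite[Theorem 4.7]{KP25} are admissible with $\sigma=\kappa$, $\vartheta=\beta_2$, $\theta=\beta_2+(1-\gamma')\alpha$ and $\gamma=\gamma'$. Indeed, $\beta>\frac{2-2\alpha}3$ is equivalent to $\beta_2>-\kappa$. For these data (ii) gives the rate $\norm{u_t}_{\calC^{\alpha+\beta}_p}\lesssim(T-t)^{-\gamma'}$ found there. Both solutions are limits of the same classical solutions, by (iii) and \cite[Theorem 4.12]{KP25}, so they coincide. We do not claim the paracontrolled decomposition of $u$, or its Lipschitz continuity in time with values in $\calC^\beta_p$, under our weaker assumptions.
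\end{remark}

Following \cite{CC,KP22}, a law on the Skorokhod space $D([0,T],\R^d)$ solves the \emph{martingale problem} for $(\calV,x)$ if $X_0=x$ and $u(t,X_t)-\int_0^tf(r,X_r)dr$ is a martingale for every solution $u$ with data $u^T\in C_b^\infty$, $f\in C_TC_b^\infty$.

\begin{corollary}\label{cor:mp}
For every $\calV\in\calX^\beta$ and $x\in\R^d$, the martingale problem has exactly one solution, and it is a Markov process. If $\Lift(v_k)\to\calV$, it is the weak limit of the solutions of $dX^k_t=\bar v_k(t,X^k_t)dt+dL_t$, $X^k_0=x$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the a priori bound.} Let $v$ be a graded drift, possibly matrix-valued, with $K_N(v)\le K$. Let $u$ be given by \eqref{eq:duhamel}, where $U_{s,t}\phi=\sum_nU^n_{s,t}\phi$ for pairs $\phi$. Put $\tau_*=\min(T,(2CK)^{-\alpha/\kappa})$, with $C$ large enough for Propositions~\ref{prop:ext} and~\ref{prop:schauder}. For $t-s\le\tau_*$ the bounds of these propositions can be summed over $n$, and $\norm{U_{s,t}}_{L^p\to L^p}\le2$. Hence
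\begin{equation}\label{eq:L0}
\Lambda_0:=\sup_{s\le t}\norm{U_{s,t}}_{L^p\to L^p}\le2^{\lceil T/\tau_*\rceil}\le\exp(CK^{\alpha/\kappa}).
\end{equation}
In this step $\Lambda$ denotes any constant of the form $C(K\Lambda_0)^C$. For all $s<t$ and $\ell=\ell_{s,t}$,
\begin{equation}\label{eq:full}
\norm{U_{s,t}\phi-U^0_{s,t}\phi}_p\le\Lambda\ell^\kappa\Theta_\phi(\ell),\qquad\norm{U_{s,t}\phi}_{W^{1,p}}\le\Lambda\ell^{-1}\Theta_\phi(\ell).
\end{equation}
For $t-s\le\tau_*$ this is Proposition~\ref{prop:schauder}. Otherwise split $U_{s,t}$ at the times $s+\tau_*/2$ and $t-\tau_*/2$. Use the short-time bounds for the outer factors and \eqref{eq:L0} for the middle one. Fixed powers of $\ell$ and $\tau_*$ are then absorbed into $\Lambda$.

Since $\beta\le\vartheta<0$, it follows that
\[
\norm{U_{s,r}f_r}_p+\ell_{s,r}\norm{U_{s,r}f_r}_{W^{1,p}}\le\Lambda\ell_{s,r}^\beta(T-r)^{-\gamma}\norm f .
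\]
As $\beta-1>-\alpha$, \eqref{eq:duhamel} and \eqref{eq:full} give
\begin{equation}\label{eq:first}
\norm{u_t}_{W^{1,p}}\le\Lambda H_t,\qquad\norm{u_t-P_{T-t}u_T}_p\le\Lambda\ell_{t,T}^{1+\kappa}H_t .
\end{equation}
For $s<t<T$ we have $u_s-P_{t-s}u_t=(U_{s,t}-U^0_{s,t})u_t-\int_s^tU_{s,r}f_r\,dr$. By \eqref{eq:full} with $\theta=1$ and \eqref{eq:first},
\begin{equation}\label{eq:second}
\norm{u_s-P_{t-s}u_t}_p\le\Lambda\ell_{s,t}^{1+\kappa}H_t .
\end{equation}
Now $1+\kappa=\alpha+\beta$, and $H_r\lesssim H_t$ for $t\le r\le(t+T)/2$. By \eqref{eq:first} and \eqref{eq:second}, Lemma~\ref{lem:reg} applies on $[t,T]$ with $A=\Lambda H_t$. Thus $\mathcal N_t(u)\le\Lambda H_t$.

\emph{Step 2: differences and constants.} Let $v,\tilde v$ have real components and satisfy \eqref{eq:delta}. Apply Step 1 to $\mathsf D_\delta(v,\tilde v)$ with first coordinate of the data zero. By \eqref{eq:D} the solution is $((u-\tilde u)/\delta,\tilde u)$, so (iii) holds for smooth drifts. The general form of $\Lambda$ follows from \eqref{eq:L0}.

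If $p=\infty$, then $U$ and $\tilde U$ are Markov operators, so $\Lambda_0=1$ for $v$. For the matrix drift, $\norm{U_{s,t}-\tilde U_{s,t}}_{L^\infty\to L^\infty}\le2\delta$ on intervals whose length is at most its $\tau_*$. Telescoping with the contractions $U,\tilde U$ gives the bound $2\delta\lceil T/\tau_*\rceil$ on all intervals. So $\Lambda_0\lesssim K^{\alpha/\kappa}$ for the matrix drift, and $\Lambda$ is polynomial.

\emph{Step 3: existence.} Let $\Lift(v_k)\to\calV$. By Step 2 the classical solutions converge in $\calC^{\alpha+\beta}_p$, locally uniformly on $[0,T)$. The limit $u$ does not depend on the sequence and satisfies (ii) and (iii). For the classical solutions and small $\ell=\ell_{s,t}$, resp.\ $\ell=\ell_{s,T}$, the two remainders in Definition~\ref{def:sol} consist of the terms with $n>M$. By Proposition~\ref{prop:schauder} they are bounded, up to a constant depending on $K$, by
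\[
\ell^{(M+1)\kappa}\big(\norm{u_t}_p+(T-t)^{-\gamma}\norm f\big)\qquad\text{and}\qquad\ell^{(M+1)\kappa}\big(\Theta_{u^T}(\ell)+\ell^\beta\norm f\big).
\]
These bounds pass to the limit. Since $(M+1)\kappa>\alpha$ and $\theta,\beta>-1$, the function $u$ is a solution.

\emph{Step 4: uniqueness.} The propagators of $v_k$ converge in operator norm on $L^p$, first on short intervals and then by composition on all intervals. The limit $U_{s,t}$ is a bounded evolution family with $\norm{U_{s,t}-\hat U_{s,t}}_{L^p\to L^p}=o(t-s)$. So the difference $w$ of two solutions satisfies $\norm{w_s-U_{s,t}w_t}_p=o(t-s)$ locally uniformly. Summing over finer and finer partitions gives $w_s=U_{s,t}w_t$ for $s<t<T$. The terminal condition gives $\norm{w_t}_p\to0$ as $t\uparrow T$, so $w=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mp}]
Summing \eqref{eq:ext} over $n$ gives $\E_{s,y}\abs{X^k_t-y}\le C\ell_{s,t}$ for $t-s\le\tau_*$, uniformly in $k$ and $y$. The jumps of $X^k$ are those of $L$. By the strong Markov property and Aldous' criterion \cite{Ald}, the laws of the $X^k$ are tight. By It\^o's formula, $X^k$ solves the martingale problem for $\Lift(v_k)$. For smooth data, Theorem~\ref{thm:main}(iii) with $p=\infty$, $\theta=1$, $\gamma=0$ shows that the corresponding functions $u^k$ converge uniformly. Hence every limit point solves the martingale problem for $\calV$.

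Now take any solution, and choose $u^T=0$ and $f_r=\eta(r)\phi$ with smooth $\eta,\phi$. Formula \eqref{eq:duhamel} passes to the limit, so
\[
\E\Big[\int_t^T\eta(r)\phi(X_r)\,dr\Bigm|\mathcal F_t\Big]=\int_t^T\eta(r)\,U_{t,r}\phi(X_t)\,dr .
\]
By right-continuity, $\E[\phi(X_r)\mid\mathcal F_t]=U_{t,r}\phi(X_t)$ for $t\le r<T$. The case $r=T$ follows by choosing $f=0$. This gives the Markov property and determines the law.
\end{proof}

\section{Existence of enhancements and optimality}\label{sec:enh}

We first show that every subcritical drift can be enhanced. The condition $\beta_N<0$ below only excludes the discrete set of $\beta$ for which $(\alpha-1)/\kappa$ is an integer.

\begin{theorem}\label{thm:every}
Suppose that $\beta_N<0$. There is a locally Lipschitz map from the closure of $C_TC_b^\infty$ in $C_T\calC^\beta$ to $\calX^\beta$ that sends $V$ to an enhancement $\calV$ of $V$ with $K_N(\calV)\lesssim\norm V_{C_T\calC^\beta}$. In particular, every $V\in C_T\calC^{\beta'}$ with $\beta'>1-\alpha$ has an enhancement in $\calX^\beta$ for all such $\beta<\beta'$.
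\end{theorem}

\begin{proof}
Let $V$ be smooth, possibly matrix-valued, and let $K=\norm V_{C_T\calC^\beta}$. Extend $V$ by $V_t=V_0$ for $t<0$. We work on $(-\infty,T]$, with suprema restricted to $t-s\le T$. Put $v^1=V$. Suppose that $2\le n\le N$ and that $v^2,\dots,v^{n-1}$ have been chosen with $K_{n-1}(v)\lesssim K$. The function $B^n$ depends only on these entries. By Proposition~\ref{prop:ext},
\begin{equation}\label{eq:B}
\norm{B^n_{s,r,t}}_\infty\lesssim K^n\ell_{s,t}^{\beta_n}\qquad\text{whenever }t-r\gtrsim t-s .
\end{equation}
With $\tau_i$ from Lemma~\ref{lem:P}(iv), define
\[
c_i=B^n_{t-\tau_i,\,t-\tau_{i+1},\,t},\qquad v^n_t=-\sum_{i\ge0}P_{\tau_i}^{-1}S_ic_i .
\]
The lower entries are smooth, so $c_i=O(\tau_i)$ in every $C^k_b$ and $v^n\in C_TC_b^\infty$. Telescoping as in \eqref{eq:Vexp},
\[
\V^n_{t-\tau_k,t}=P_{\tau_k}v^n_t+\sum_{i\ge k}P_{\tau_k-\tau_i}c_i
=\sum_{i\ge k}P_{\tau_k-\tau_i}(1-S_i)c_i-\sum_{i<k}P_{\tau_k}P_{\tau_i}^{-1}S_ic_i .
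\]
By \eqref{eq:B}, Lemma~\ref{lem:P}(ii),(iv) and $-1<\beta_n<0$,
\[
\norm{\V^n_{t-\tau_k,t}}_\infty\lesssim K^n\Big(\sum_{i\ge k}2^{k-i}2^{-i\beta_n}+\sum_{i<k}2^{-i\beta_n}\Big)\lesssim K^n2^{-k\beta_n}.
\]
For general $s$, take the least $k$ with $\tau_k\le t-s$ and put $r=t-\tau_k$. Then $\V^n_{s,t}=P_{r-s}\V^n_{r,t}+B^n_{s,r,t}$, and \eqref{eq:B} gives $K_n(v)\lesssim K$. This closes the induction.

The construction commutes with conjugation by constant matrices and acts entrywise on diagonal drifts. Applying it to $\mathsf D_\delta(V,\tilde V)$ with $\delta=\norm{V-\tilde V}_{C_T\calC^\beta}$ shows that $V\mapsto\Lift(v)$ is Lipschitz on bounded sets. So it extends to the closure. If $V\in C_T\calC^{\beta'}$, then $S_kV\to V$ in $C_T\calC^\beta$, so $V$ lies in that closure.
\end{proof}

Beyond the Young regime the enhancement is not unique, and the solution depends on it, see Proposition~\ref{prop:sharp} and \cite{KPw}. For Gaussian drifts there is a canonical choice. Let $\xi$ be an $\R^d$-valued white noise on $\T^d$, and let $V=\Gamma(D)\xi$. Here the $\Gamma(k)=\Gamma(-k)$ are real $d\times d$ matrices with $\abs{\Gamma(k)}\lesssim(1+\abs k)^{-b-d/2}$. Let $V^\epsilon=\chi(\epsilon D)V$, where $\chi$ is real, even, bounded, compactly supported and equal to $1$ near the origin.

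\begin{theorem}\label{thm:gauss}
Suppose that $1-\alpha<\beta<b\le0$ and $b+\kappa>-d/2$; the second condition is automatic for $d\ge2$. Then $\Lift(V^\epsilon)$ converges as $\epsilon\to0$ in $L^p(\Omega,\calX^\beta)$ for all $p<\infty$, and almost surely along $\epsilon=1/k$. The limit does not depend on $\chi$.
\end{theorem}

\begin{proof}
By assumption we can choose $\theta\in(-\kappa,0)$ and $q\in[2,\infty)$ with $\zeta:=\theta-d/q\in(\beta,b)$. Then $d/q<-\beta<1$. Let $\eta=b-\zeta>0$. Let $\tilde V^{\tilde\epsilon}$ be a second approximation, with another cut-off and $\tilde\epsilon\le\epsilon\le1$, and consider
\[
\mathbf V=\mathsf D_{\epsilon^\eta}(V^\epsilon,\tilde V^{\tilde\epsilon})=\boldsymbol\Gamma\xi .
\]
The symbol of $\boldsymbol\Gamma$ is even, finitely supported, and uniformly $O((1+\abs k)^{-\zeta-d/2})$. By Besov embedding, $\boldsymbol\Gamma:L^2\to\calC^\theta_q$ is uniformly bounded. We show by induction on $n\le N$ that all moments of $K_n(\mathbf V)$ are bounded uniformly in $\epsilon,\tilde\epsilon$. The upper right entry then shows that the two lifts are at distance $O(\epsilon^\eta)$ in every $L^p(\Omega)$. With the Borel--Cantelli lemma, this proves the theorem.

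For $n=1$, the Gaussian variable $\Delta_j\mathbf V(x)$ has standard deviation $\lesssim2^{-j\zeta}$, and $\zeta>\beta$. The claim follows from Bernstein's inequality. Let $n\ge2$ and $K=K_{n-1}(\mathbf V)$. We write $U^k_\tau=U^k_{0,\tau}$, $\V^k_\tau=\V^k_{0,\tau}$ and $\ell=\tau^{1/\alpha}$.

\emph{Step 1: the mean.} For each $x$, the field $-\mathbf V(2x-\cdot)$ has the same law as $\mathbf V$. Replacing $\mathbf V$ by this field changes the sign of $\V^n_\tau(x)$. Hence $\E\V^n_\tau(x)=0$.

\emph{Step 2: the derivative.} Let $\norm e_{L^2}=1$ and $\dot v=\boldsymbol\Gamma e$. The derivative with respect to $\xi$ in the direction $e$ is
\[
\partial_e\V^n_\tau=U^{n-1}_\tau\dot v+\sum_{k+m=n-1,\ m\ge1}\int_0^\tau U^k_{\tau-r}(\dot v\cdot\nabla\V^m_r)\,dr .
\]
Only levels below $n$ occur. Since $q>d$, Morrey's inequality gives $\norm\phi_\infty\lesssim\ell^{-d/q}(\norm\phi_q+\ell\norm{\nabla\phi}_q)$. So by Proposition~\ref{prop:schauder} on $\T^d$, for $k\le n-1$,
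\begin{equation}\label{eq:morrey}
\norm{U^k_\tau\phi}_\infty\lesssim K^k\ell^{k\kappa-d/q}\min\big(\norm\phi_q,\ \ell^\theta\norm\phi_{\calC^\theta_q}\big).
\end{equation}
Let $g=\nabla\V^m_r$ and $h=r^{1/\alpha}$. Chen's relation at the midpoint, and Proposition~\ref{prop:schauder} with $p=\infty$ and regularity $0$, give $\norm g_\infty+h^\kappa\norm g_{\calC^\kappa}\lesssim K^mh^{\beta_m-1}$. By \eqref{eq:para}, the two paraproducts in $\dot v\cdot g$ have $\calC^\theta_q$ norm $\lesssim K^mh^{\beta_m-1}$. Since $0<-\theta<\kappa$,
\[
\norm{\dot v\reso g}_q\lesssim K^mh^{\beta_m-1}\sum_j2^{-j\theta}\min(1,(2^jh)^{-\kappa})\lesssim K^mh^{\beta_m-1+\theta}.
\]
By \eqref{eq:morrey}, the integrand above is therefore $\lesssim K^{n-1}\ell_{r,\tau}^{k\kappa-d/q}h^{\beta_m-1}(\ell_{r,\tau}^\theta+h^\theta)$. This is integrable because $\zeta>-\alpha$ and $m\kappa+\theta>0$. We obtain
\[
\norm{\partial_e\V^n_\tau}_\infty\lesssim K^{n-1}\ell^{(n-1)\kappa+\zeta}=K^{n-1}\ell^{\beta_n+\zeta-\beta}.
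\]
The Gaussian Poincar\'e inequality \cite{Pis} states that $\norm{F-\E F}_{L^p(\Omega)}\le C_p\norm{\sup_e\abs{\partial_eF}}_{L^p(\Omega)}$. With Step 1 and the induction hypothesis it gives $\norm{\V^n_\tau(x)}_{L^p(\Omega)}\lesssim_p\ell^{\beta_n+\zeta-\beta}$.

\emph{Step 3: the supremum.} Let $t_j=2^{-j}T$. Given $\tau\le T$, choose $j$ with $t_j\in(\tau/4,\tau/2]$, and write $\V^n_\tau=P_{\tau-t_j}\V^n_{t_j}+\sum_{m<n}U^{n-m}_{\tau-t_j}\V^m_{t_j}$. For $p>d$, Morrey's inequality and \eqref{eq:ext} give
\[
\norm{\V^n}_{(n)}\lesssim K^n+\sum_{j\ge1}t_j^{-(\beta_n+d/p)/\alpha}\norm{\V^n_{t_j}}_{L^p(\T^d)}.
\]
The $j$-th term has $L^p(\Omega)$ norm $\lesssim t_j^{(\zeta-\beta-d/p)/\alpha}$. This is summable for large $p$, which closes the induction.
\end{proof}

\begin{corollary}[Brox diffusion with L\'evy noise]
Let $d=1$ and $\alpha\in(3/2,2]$, and let $\xi$ be a periodic white noise. Almost surely, the laws of the solutions of $dX_t=(\chi(D/k)\xi)(X_t)dt+dL_t$, $X_0=x$, converge as $k\to\infty$. The limit is the unique solution of the martingale problem for the canonical enhancement of $\xi$.
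\end{corollary}

\begin{proof}
Here $b=-1/2$, and any $\beta\in(1-\alpha,-1/2)$ satisfies the assumptions of Theorem~\ref{thm:gauss}. Apply Corollary~\ref{cor:mp}.
\end{proof}

We end with the optimality of Theorem~\ref{thm:main}. In part (i) we also allow $\beta\le1-\alpha$, with $\kappa$, $\beta_n$ and $\norm\cdot_{(n)}$ given by the same formulas.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[(i)] Let $d\ge2$ and $m\ge1$. There are smooth drifts $V^\lambda$ and $c\ne0$ such that, as $\lambda\to\infty$,
\[
\norm{V^\lambda}_{C_T\calC^\beta}+\sum_{n=2}^m\norm{\V^n}_{(n)}\to0\qquad\text{for every }\beta<-\frac m{m+1}(\alpha-1),
\]
while the solutions with $f=0$ and $u^T\in C_b^\infty$ converge uniformly to those with the constant drift $ce_2$.
\item[(ii)] Let $d\ge1$ and $\beta\in(1-\alpha,0)$. There are smooth drifts with bounded lifts in $\calX^\beta$, and smooth $\phi^\lambda$ tending to $0$ in $\calC^\theta$ for all $\theta<-\kappa$, such that $U_{0,T}\phi^\lambda$ converges uniformly to a non-zero constant.
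\end{enumerate}
\end{proposition}

By (i), if $\beta\le1-\alpha$, the solution is not a continuous function of any finite number of levels. If $\beta>1-\alpha$, $N\ge2$ and $\beta_N<0$, it is not a continuous function of the first $N-1$ levels. For $m=1,2$ the thresholds in (i) are the known ones, $\frac{1-\alpha}2$ and $\frac{2-2\alpha}3$.

\begin{proof}
Let $w$ be a vector of mean-zero trigonometric polynomials in $x_1$, with first component $\sin2\pi x_1$. Let $V^\lambda=a\lambda^{\alpha-1}w(\lambda\cdot)$. By scaling, $\V^n_{s,t}(x)=a^n\lambda^{\alpha-1}\omega^n_{\lambda^\alpha(t-s)}(\lambda x)$, where
\[
\omega^1_\tau=P_\tau w,\qquad\partial_\tau\omega^n=-\La\omega^n+\sin(2\pi x_1)\,\partial_1\omega^{n-1},\quad\omega^n_0=0\quad(n\ge2).
\]
By induction, $\omega^n_\tau$ is a trigonometric polynomial of bounded degree that converges exponentially fast to a constant vector $c_n$. Its first component is odd, so the first component of $c_n$ is zero. Consequently
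\begin{equation}\label{eq:osc}
\norm{V^\lambda}_{\calC^\beta}\lesssim a\lambda^\kappa,\qquad\norm{\V^n-a^n\lambda^{\alpha-1}c_n}_{(n)}\lesssim_n(a\lambda^\kappa)^n\quad\text{if }\beta_n\le0 .
\end{equation}
With $\cos_k=\cos(2\pi kx_1)$ we also note that
\begin{equation}\label{eq:cos}
\sin(2\pi x_1)\,\partial_1\cos_k=\pi k(\cos_{k+1}-\cos_{k-1}).
\end{equation}

(i) Take $w=(\sin2\pi x_1,\cos_m,0,\dots,0)$ and $a=\lambda^{-(\alpha-1)/(m+1)}$. By \eqref{eq:cos}, the lowest frequency in the second component of $\omega^n$ is $m+1-n$ for $n\le m+1$. So $c_n=0$ for $n\le m$. Integrating the coefficient of this frequency over $\tau\in(0,\infty)$ at each step gives
\[
c_{m+1}=ce_2,\qquad c=\prod_{k=1}^m\frac{-\pi k}{\psi(ke_1)}\ne0 .
\]
For $\beta$ as in (i) we have $a\lambda^\kappa\to0$ and $\beta_n<0$ for $n\le m+1$. So \eqref{eq:osc} gives the first claim. Now take $\beta$ just below the threshold, so that $N=m+1$. Since $a^{m+1}\lambda^{\alpha-1}=1$, \eqref{eq:osc} shows that $\Lift(V^\lambda)\to\Lift(0,\dots,0,ce_2)$ in $\calX^\beta$. Theorem~\ref{thm:main} gives the second claim.

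(ii) Take $w=\sin(2\pi x_1)e_1$ and $a=\lambda^{-\kappa}$. All $c_n$ vanish, so the lifts are bounded by \eqref{eq:osc}. Let $y_k(\tau)=U_{0,\tau}[\cos_k(\lambda\cdot)](x)$. Then $\abs{y_k}\le1$ and $y_0=1$. By \eqref{eq:cos},
\[
y_k'=-\lambda^\alpha\psi(ke_1)\,y_k+\pi k\lambda^{\alpha-\kappa}(y_{k+1}-y_{k-1}).
\]
Hence $y_2=O(\lambda^{-\kappa})$ on $[T/2,T]$, and then $y_1(T)=-\pi\lambda^{-\kappa}/\psi(e_1)+O(\lambda^{-2\kappa})$, uniformly in $x$. Take $\phi^\lambda=\lambda^\kappa\cos_1(\lambda\cdot)$, whose $\calC^\theta$ norm is $O(\lambda^{\kappa+\theta})$.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:P}]
(i) By scaling we may take $\tau=1$. The case $\alpha=2$ is clear. For $\alpha<2$ we use the usual splitting into small and large jumps. Write $\psi(z)=\int(1-\cos2\pi\langle z,y\rangle)\,\Pi(dy)$ with the L\'evy measure $\Pi$, and let $\psi_0,\psi_1$ be the contributions of $\abs y\le1$ and $\abs y>1$. Non-degeneracy gives $\psi(z)\gtrsim\abs z^\alpha$, and $\psi_1$ is bounded. The function $\psi_0$ is smooth, with derivatives of at most linear growth. So $e^{-\psi_0}$ is a Schwartz function. The factor $e^{-\psi_1}$ is the Fourier transform of a compound Poisson law, which has a finite first moment because $\alpha>1$. Thus $\rho_1$ is the convolution of a Schwartz function with this law, and (i) follows.

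(ii) By Bernstein's inequality on annuli \cite[Lemma 2.1]{BCD},
\[
\norm{P_\tau\phi}_p\lesssim2^{-jk}\norm{\nabla^kP_\tau\phi}_p\lesssim2^{-jk}\norm{\nabla^k\rho_\tau}_1\norm\phi_p .
\]

(iii) Apply (ii) and Bernstein's inequality to each block, then sum or take the supremum over the blocks. For the Sobolev norms with $\theta=1$, use (i) directly.

(iv) On these functions, $\norm{(1-P_{\tau_i})\phi}_\infty\lesssim\tau_i^{1/\alpha}\norm{\nabla\phi}_\infty\lesssim c^{1/\alpha}\norm\phi_\infty$ by (i) and Bernstein's inequality. For small $c$ the Neumann series gives the inverse.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Monotonicity is clear, and the $L^p$ bound is Minkowski's inequality. If $\mu,\mu'$ satisfy \eqref{eq:dom} for $A,A'$, then $\mu*\mu'$ does so for $AA'$. Since $1+\abs{y+y'}/\ell\le(1+\abs y/\ell)(1+\abs{y'}/\ell)$, the seminorm is submultiplicative.

Suppose that $A_k\phi\to A\phi$ pointwise and that $[A_k]_\ell$ is bounded along a subsequence. Nearly optimal measures $\mu_k$ then have bounded masses and first moments, so a further subsequence converges weakly to some $\mu$. As $\abs{\phi(x+\cdot)}$ is bounded and continuous, $\mu$ satisfies \eqref{eq:dom} for $A$. The weighted mass is lower semicontinuous under weak convergence, which proves the claim.
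\end{proof}

\end{document}
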